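\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Describing direct products]{On first-order descriptions of direct products of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is quasi-finitely axiomatizable (QFA) if it is the only finitely generated model of some first-order sentence. We show that a direct product of two QFA groups need not be QFA. In fact, there is a QFA group $G$ such that, for any finitely generated group $H$ with non-trivial center, each sentence true in $G\times H$ has continuum many finitely generated models. For QFA groups with finitely generated centers, we characterize exactly when the product is QFA. We also prove that every direct factor of a QFA group is QFA. As an application, being QFA passes neither to subgroups nor to extensions of index two.
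\end{abstract}

\maketitle

\section{Introduction}

No first-order sentence determines an infinite group up to isomorphism. It may do so, however, once we are told that the group is finitely generated. Nies \cite{Nies03} showed that the Heisenberg group $\mathrm{UT}_3(\ZZ)$ has a description of this kind. The group $\ZZ$ does not, since any sentence true in $\ZZ$ is also true in $\ZZ\times\ZZ/p$ for all large primes $p$.

Suppose that two groups $G$ and $H$ are described in this way by sentences $\varphi_G$ and $\varphi_H$. Can we describe $G\times H$? When both groups are centerless, the following sentence works:
\begin{quote}
\textit{there are tuples $\bar x$ and $\bar y$ such that the centralizer of $\bar y$ satisfies $\varphi_G$, the centralizer of $\bar x$ satisfies $\varphi_H$, and the whole group is the direct product of these two centralizers.}
\end{quote}
The witnesses are generating tuples of $G$ and $H$. In general the centralizer of $H$ is $G\times Z(H)$, and we can only hope to see $G$ as a quotient of it. We then have to say that a central extension of $G$ splits, and if $G$ is not finitely presented this may take infinitely many sentences.

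Our main result is that this obstruction really occurs: two groups can each have a description while their product has none. We also show that it is the only obstruction when the centers are finitely generated.

\subsection{Quasi-finite axiomatizability}

A finitely generated group $G$ is \emph{quasi-finitely axiomatizable}, or \emph{QFA}, if it satisfies a first-order sentence whose finitely generated models, among groups, are all isomorphic to $G$. We call such a sentence an \emph{axiom} for $G$, and we count finite groups as QFA. A weaker property is \emph{first-order rigidity} \cite{ALM}: every finitely generated group elementarily equivalent to $G$ is isomorphic to $G$.

We write $(G,\bar g)\equiv_k(H,\bar h)$ if the two tuples satisfy the same formulas of quantifier rank at most $k$, with multiplication treated as a ternary relation. For tuples of a fixed length, $\equiv_k$ has finitely many classes, and each class is defined by a formula. Playing Ehrenfeucht--Fra\"iss\'e games coordinatewise shows that direct products preserve $\equiv_k$. See \cite{Hodges} for these facts.

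The derived subgroup of $G$ is denoted by $G'$, and the set of products of $\ell$ commutators by $\Comm_\ell(G)$. The group has \emph{finite commutator width} if $G'=\Comm_\ell(G)$ for some $\ell$.

\subsection{Central extensions}

A first-order sentence can say that an extension splits over every set of a given finite size.

\begin{definition}
A central extension $1\to C\to E\to Q\to 1$ is \emph{$n$-split} if every $X\subseteq Q$ with $|X|\le n$ has a lift $\sigma\colon X\to E$ such that $\sigma(x)\sigma(y)=\sigma(xy)$ whenever $x,y,xy\in X$. We say that $Q$ is \emph{tight over $C$} if there is an $n$ such that every $n$-split central extension of $Q$ with kernel $C$ splits.
\end{definition}

Central extensions are given by $2$-cocycles $f\colon Q\times Q\to C$, which we always normalize so that $f(x,1)=f(1,x)=1$. The extension splits if and only if the system
\begin{equation}\label{eq:split}
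\delta(x)\,\delta(y)\,f(x,y)=\delta(xy)\qquad(x,y\in Q)
\end{equation}
in the unknowns $\delta(x)\in C$ has a solution. It is $n$-split if and only if every subsystem involving at most $n$ unknowns has a solution, and then we also call $f$ $n$-split. This property is preserved by pulling back along a homomorphism $Q_1\to Q$ and by composing with a homomorphism $C\to C_1$.

\subsection{Prior results}

QFA groups were introduced in \cite{Nies03} and are surveyed in \cite{Nies07}. Oger and Sabbagh \cite{OS} characterized the nilpotent ones, and Lasserre \cite{Las13} the polycyclic-by-finite ones. Many further examples come from Kh\'elif's theorem that a finitely generated group bi-interpretable with arithmetic is QFA \cite{Khelif}.

The closest earlier work is Lasserre's paper \cite{Las15}, which is devoted to direct products of QFA groups. To our knowledge, it has remained open whether such a product is always QFA. We have not been able to consult the text of \cite{Las15}, and parts of our positive results, Corollary \ref{cor:positive} and Theorem \ref{thm:factors}, may overlap with it.

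Central extensions have been studied in this setting before. Avni and Meiri \cite{AM} considered central extensions, with kernel of order $d$, of a finitely presented group bi-interpretable with arithmetic. They related the bi-interpretability of the extension with arithmetic to the width of the word $x^d[y,z]$. Kharlampovich, Miasnikov, and Osin \cite{KMO} showed that the QFA group $\ZZ^2\wr\ZZ$ has continuum many elementarily equivalent, pairwise non-isomorphic central extensions with kernel $\ZZ/2$. For direct products one needs something different, namely extensions which imitate the \emph{split} extension. By Lemma \ref{lem:tight} below, there are none for a finitely presented group or for a group of finite commutator width, such as $\ZZ^2\wr\ZZ$.

\subsection{New results}

We answer the question about products in the negative.

\begin{theorem}\label{thm:main}
There is a centerless QFA group $G$, with solvable word problem and bi-interpretable with arithmetic, which has the following property. If $H$ is a finitely generated group with non-trivial center, then every sentence true in $G\times H$ is true in $2^{\aleph_0}$ pairwise non-isomorphic finitely generated groups.

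In particular, $G$ and $\mathrm{UT}_3(\ZZ)$ are infinite QFA groups whose direct product is not QFA.
\end{theorem}

The proof has a general part and a construction. The general part, in Section \ref{sec:general}, also gives the following characterization.

\begin{theorem}\label{thm:criterion}
Let $G$ and $H$ be QFA groups with finitely generated centers. Then $G\times H$ is QFA if and only if $G/Z(G)$ is tight over $Z(H)$ and $H/Z(H)$ is tight over $Z(G)$.
\end{theorem}

\begin{corollary}\label{cor:positive}
The direct product of two QFA groups is QFA in each of the following cases:
\begin{enumerate}
\item both are finitely presented and have finitely generated centers;
\item both have finite commutator width;
\item their centers are finitely generated and isomorphic.
\end{enumerate}
Moreover, every finite direct power of a QFA group with finitely generated center is QFA.
\end{corollary}

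In Section \ref{sec:factors} we pass from a product to its factors. Here no hypothesis on the centers is needed.

\begin{theorem}\label{thm:factors}
If $G\times H$ is QFA, then so are $G$ and $H$.
\end{theorem}

The group of Theorem \ref{thm:main} is built in Section \ref{sec:example}. We first find an amalgam of two free groups with many $n$-split central extensions, and then make it a retract of a QFA group. In Section \ref{sec:index} we deduce that being QFA is not a commensurability invariant.

\subsection{Open questions}

Theorem \ref{thm:criterion} leaves aside groups whose centers are not finitely generated. Two cases seem especially natural.

\begin{question}
Is the direct square of every QFA group QFA? Is the direct product of two finitely presented QFA groups always QFA?
\end{question}

The groups which we use to imitate $G\times H$ depend on the sentence, so they say nothing about its complete theory.

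\begin{question}
Is the direct product of two QFA groups always first-order rigid?
\end{question}

\section{General theory}\label{sec:general}

This section contains the proof of Theorem \ref{thm:criterion}. We begin with two properties of QFA groups, then show that tightness is necessary, and finally show that it is sufficient. The first lemma is a case of results of Ould Houcine \cite[Section 4]{OH}; we give a short proof.

\begin{lemma}\label{lem:isolated}
Let $\bar g$ be a finite generating tuple of a QFA group $P$. There is a formula $\psi(\bar x)$, true of $\bar g$, such that whenever a group $K$ is generated by a tuple $\bar k$ satisfying $\psi$, the map $\bar g\mapsto\bar k$ extends to an isomorphism $P\to K$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an axiom for $P$, and add a tuple of constants $\bar c$ of the same length as $\bar g$. In the Stone space of complete theories of groups containing $\varphi$, let $X$ be the set of theories with a model generated by $\bar c$. By the Tarski--Vaught test, $T\in X$ if and only if, for every formula $\theta(y)$, $T$ contains either $\neg\exists y\,\theta(y)$ or $\theta(w(\bar c))$ for some word $w$. So $X$ is a non-empty $G_\delta$ set. It is countable, since each of its members is the theory of $P$ with a generating tuple.

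By the Baire category theorem, $X$ has an isolated point. Say this is the theory of $(P,\bar h)$, with $\bar h$ generating $P$, and that it is isolated by a formula $\psi_0$ implying $\varphi$. Choose tuples of words with $\bar g=\bar v(\bar h)$ and $\bar h=\bar w(\bar g)$, and let $\psi(\bar x)$ be
\[ \psi_0(\bar w(\bar x))\ \wedge\ \bar x=\bar v(\bar w(\bar x)). \]
If $\bar k$ generates $K$ and satisfies $\psi$, then $\bar w(\bar k)$ generates $K$ and satisfies $\psi_0$. Hence $\bar h\mapsto\bar w(\bar k)$ extends to an isomorphism, and this sends $\bar g$ to $\bar k$.
\end{proof}

The second lemma is a uniform version of the condition on the center found by Oger and Sabbagh \cite{OS}; see also \cite{Oger}. The idea of comparing $G$ with $G\times\ZZ/p$ is theirs.

\begin{lemma}\label{lem:center}
If $G$ is QFA, there are $m,\ell\geq 1$ such that $z^m\in\Comm_\ell(G)$ for all $z\in Z(G)$.
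\end{lemma}

\begin{proof}
Suppose not. Add constants $z_r$ for $r\in\QQ$ to the theory of $G$, with axioms saying that each $z_r$ is central, that $z_{r+s}=z_rz_s$, and that $z_r\notin\Comm_\ell$ for all $r\neq0$ and all $\ell$. Given finitely many of these axioms, choose positive integers $N$ and $M$ such that $Nr\in\ZZ$, $|Nr|\le M$, and $\ell\le M$ for all $r$ and $\ell$ which occur. Take $z\in Z(G)$ with $z^{M!}\notin\Comm_{M\cdot M!}(G)$. Then $z^j\notin\Comm_M(G)$ for $0<|j|\le M$, so $z_r=z^{Nr}$ satisfies the given axioms.

By compactness, some $G_1\equiv G$ has a central subgroup $D\cong\QQ$ with $D\cap G_1'=1$. As $D$ is divisible and embeds in $G_1/G_1'$, there is a retraction $G_1\to D$. Thus $G_1\cong G_2\times\QQ$ for some $G_2$.

Let $V$ be a non-principal ultraproduct of the groups $\ZZ/p$, for $p$ prime. It is a $\QQ$-vector space, so $\QQ\times V\equiv\QQ$ and therefore $G\times V\equiv G$. The corresponding ultraproduct of the groups $G\times\ZZ/p$ is elementarily equivalent to $G\times V$. So some $G\times\ZZ/p$ satisfies an axiom for $G$, and is isomorphic to $G$. This is impossible, because the torsion subgroups of their abelianizations have different finite orders.
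\end{proof}

Next we twist the multiplication of a group by a cocycle. Let $C$ be a central subgroup of $P$, let $\pi\colon P\to P/C$ be the quotient map, and let $f$ be a $C$-valued cocycle on $P/C$. We write $P_f$ for the set $P$ with the multiplication
\[ x*y=xy\,f(\pi x,\pi y). \]
The cocycle identity makes $P_f$ a group. Multiplication by elements of $C$ is unchanged, so $C$ is a central subgroup of $P_f$, and $P_f/C=P/C$.

We will use the fact that $\aleph_1$-saturated abelian groups are algebraically compact \cite{EF}. That is, if a system of $\ZZ$-linear equations over such a group, of any size, has all of its finite subsystems solvable, then it is solvable.

\begin{lemma}\label{lem:twist}
Let $C\le Z(P)$, and suppose that $P\models\psi(g_1,\ldots,g_d)$. There is an $n$ such that, for every $n$-split $C$-valued cocycle $f$ on $P/C$, there are $g_i'\in g_iC$ with $P_f\models\psi(g_1',\ldots,g_d')$. Moreover, we can take $g_i'=g_i$ whenever $g_i\in C$.
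\end{lemma}

\begin{proof}
Otherwise, choose for each $n$ an $n$-split cocycle $f_n$ for which there are no such elements. Let $\UU$ be a non-principal ultrafilter on $\NN$. The $f_n$ induce a cocycle $f$ on the ultrapower $(P/C)^\UU$ with values in $C^\UU$, and
\[ \prod\nolimits_{\UU}P_{f_n}=(P^\UU)_f. \]
By \L o\'s's theorem $f$ is $n$-split for every $n$, so every finite subsystem of \eqref{eq:split} is solvable. The group $C^\UU$ is $\aleph_1$-saturated, so the whole system has a solution $\delta$. Taking $x=y=1$ shows that $\delta(1)=1$.

By \eqref{eq:split}, the map $x\mapsto x\,\delta(\pi x)$ is an isomorphism $P^\UU\to(P^\UU)_f$. So the elements $g_i\,\delta(\pi g_i)$ satisfy $\psi$ in $(P^\UU)_f$. Applying \L o\'s's theorem again gives elements $g_i'$ of the required form in some $P_{f_n}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $P$ is QFA and $C\le Z(P)$ is finitely generated, then $P/C$ is tight over $C$.
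\end{proposition}

\begin{proof}
Choose a generating tuple $\bar g$ of $P$ which includes generators of $C$. Let $\psi$ be given by Lemma \ref{lem:isolated}, and $n$ by Lemma \ref{lem:twist}. Let $f$ be $n$-split, and let $\bar g'$ be the tuple from Lemma \ref{lem:twist}. It includes the same generators of $C$ and it generates $P_f/C$, so it generates $P_f$. Hence $\bar g\mapsto\bar g'$ extends to an isomorphism $\theta\colon P\to P_f$.

This isomorphism is the identity on $C$ and induces the identity on $P/C$. So $\theta(x)=x\,\delta(\pi x)$ for some function $\delta\colon P/C\to C$. The equation $\theta(x)*\theta(y)=\theta(xy)$ says that $\delta$ solves \eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $Q$ be a group.
\begin{enumerate}
\item If $Q$ is tight over $C$, then so is every retract of $Q$.
\item $Q$ is tight over $C_1\times C_2$ if and only if it is tight over both $C_1$ and $C_2$.
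\item If $Q$ is finitely presented, or is finitely generated and of finite commutator width, then $Q$ is tight over every abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull a cocycle on the retract back to $Q$, solve \eqref{eq:split}, and restrict the solution. For (2), note that \eqref{eq:split} and its subsystems are solved one coordinate at a time.

For (3), write $Q=F/R$ with $F$ free of finite rank. Let $E\to Q$ be an $n$-split central extension with kernel $C$. Any finite set of relations between elements of $Q$ holds for suitable lifts of those elements, provided that $n$ is large in terms of the total length of the relations. To see this, lift the set consisting of the identity, the elements and their inverses, and all initial segments of the relations. If $Q$ is finitely presented, we are done.

Suppose instead that $Q'=\Comm_w(Q)$. Choose $r_1,\ldots,r_t\in R$ whose images generate $RF'/F'$. For large $n$, there is a lift $\alpha\colon F\to E$ of $F\to Q$ which kills each $r_i$. Also, for large $n$, any product of $2w+1$ commutators which is trivial in $Q$ is trivial in $E$, since commutators do not depend on the choice of lifts. It follows that every product of $w+1$ commutators in $E$ is a product of $w$ commutators. Hence $E'=\Comm_w(E)$, and so $E'\cap C=1$. Now $\alpha(R)\subseteq E'\cap C=1$, so $\alpha$ induces a splitting.
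\end{proof}

For sufficiency we need to define the two centers separately inside the product. Say that $G$ has \emph{short center} if, for some $\ell$, the center $Z(G)$ is a union of finitely many translates of $Z(G)\cap\Comm_\ell(G)$.

By Lemma \ref{lem:center}, a QFA group with finitely generated center has short center, because the $m$th powers have finite index in $Z(G)$. So does a QFA group of finite commutator width, because $Z(G)G'/G'$ is a torsion subgroup of a finitely generated abelian group and so is finite.

\begin{proposition}\label{prop:sufficient}
Let $G$ and $H$ be QFA groups with short centers. If $G/Z(G)$ is tight over $Z(H)$ and $H/Z(H)$ is tight over $Z(G)$, then $G\times H$ is QFA.
\end{proposition}

\begin{proof}
Fix axioms $\varphi_G$ and $\varphi_H$, generating tuples $\bar g$ and $\bar h$, and a number $n$ which witnesses both tightness assumptions. Fix $\ell$ and finite tuples $\bar u$ and $\bar v$ such that
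\[ Z(G)=\bigcup_i u_i\bigl(Z(G)\cap\Comm_\ell(G)\bigr),\qquad Z(H)=\bigcup_j v_j\bigl(Z(H)\cap\Comm_\ell(H)\bigr). \]
In any group $K$ with tuples $\bar g,\bar h,\bar u,\bar v$ of these lengths, we have the definable sets $A=C_K(\bar h)$, $B=C_K(\bar g)$, and
\[ Z_1=\bigcup_i u_i\bigl(Z(K)\cap\Comm_\ell(A)\bigr),\qquad Z_2=\bigcup_j v_j\bigl(Z(K)\cap\Comm_\ell(B)\bigr). \]
Put $Z=Z_1Z_2$. Let $\varphi$ be the sentence saying that there are tuples for which:
\begin{enumerate}
\item[(a)] $Z_1$ and $Z_2$ are central subgroups and $Z_1\cap Z_2=1$;
\item[(b)] $A$ and $B$ commute elementwise, $AB=K$, and $A\cap B=Z$;
\item[(c)] $A/Z_2$ satisfies $\varphi_G$ and has center $Z/Z_2$, and $B/Z_1$ satisfies $\varphi_H$ and has center $Z/Z_1$;
\item[(d)] the central extensions $A/Z_1\to A/Z$ and $B/Z_2\to B/Z$ are $n$-split.
\end{enumerate}
In $G\times H$ the original tuples give $A=G\times Z(H)$, $B=Z(G)\times H$, $Z_1=Z(G)$, and $Z_2=Z(H)$. So $G\times H\models\varphi$.

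Let $K$ be a finitely generated model of $\varphi$. Then $A/Z\cong K/B$ is finitely generated, so $A=A_0Z$ for a finitely generated subgroup $A_0$ containing $\bar u$. Since $Z$ is central, all commutators of $A$ lie in $A_0$, and hence $Z_1\le A_0$. Therefore $A/Z_2$ is finitely generated, and (c) gives $A/Z_2\cong G$. In the same way, $B/Z_1\cong H$.

It now follows from (c) that $A/Z\cong G/Z(G)$ and $Z/Z_1\cong Z(H)$. By (d) and the choice of $n$, the extension $A/Z_1\to A/Z$ splits. So there is a subgroup $G_1$ with $G_1Z=A$ and $G_1\cap Z=Z_1$. Then $A=G_1\times Z_2$, and so $G_1\cong G$. Symmetrically, $B=H_1\times Z_1$ with $H_1\cong H$ and $H_1\cap Z=Z_2$.

The subgroups $G_1$ and $H_1$ commute. Their intersection lies in $A\cap B=Z$, and hence in $Z_1\cap Z_2=1$. Their product contains $Z$, and hence equals $AB=K$. Thus $K\cong G\times H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
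Proposition \ref{prop:sufficient} gives one direction. Conversely, suppose that $G\times H$ is QFA. By Proposition \ref{prop:necessary}, $G/Z(G)\times H/Z(H)$ is tight over $Z(G)\times Z(H)$. Now apply parts (1) and (2) of Lemma \ref{lem:tight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
In all three cases the centers are short, so by Proposition \ref{prop:sufficient} we only need to check tightness. In case (1) the quotients by the centers are finitely presented, and in case (2) they have finite commutator width, so Lemma \ref{lem:tight}(3) applies. In case (3), use Proposition \ref{prop:necessary}.

Finally, suppose that $G$ and $G^r$ are QFA, where $r\ge1$ and $Z(G)$ is finitely generated. By Proposition \ref{prop:necessary} and Lemma \ref{lem:tight}(2), $G/Z(G)$ is tight over $Z(G)^r$ and $G^r/Z(G^r)$ is tight over $Z(G)$. So $G^{r+1}$ is QFA.
\end{proof}

\section{Direct factors}\label{sec:factors}

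To prove Theorem \ref{thm:factors}, we show that any direct factor of a QFA group can be cancelled from a direct product. We call a group \emph{indecomposable} if it is non-trivial and is not a direct product of two non-trivial groups.

\begin{lemma}\label{lem:finite}
Every direct factor $H$ of a QFA group $P$ is a direct product of finitely many indecomposable groups.
\end{lemma}

\begin{proof}
If not, we can write $H=N_1\times H_1$, where $N_1\neq1$ and $H_1$ is again not such a product. Continuing, we get non-trivial subgroups $N_1,N_2,\ldots$ and decompositions
\[ P=L_r\times M_r,\qquad L_r=N_1\times\cdots\times N_r,\qquad M_r=N_{r+1}\times M_{r+1}. \]
Let $\bar g$ generate $P$, let $\psi$ be as in Lemma \ref{lem:isolated}, and let $k$ be the quantifier rank of $\psi$. Write $\bar g_r$ for the projection of $\bar g$ to $L_r$. There are $r<s$ with $(L_r,\bar g_r)\equiv_k(L_s,\bar g_s)$. Taking the product with $M_s$, we see that the image of $\bar g$ under the projection
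\[ P=L_s\times M_s\longrightarrow L_r\times M_s \]
satisfies $\psi$ in $L_r\times M_s$. By Lemma \ref{lem:isolated} this projection is an isomorphism. But its kernel contains $N_s$.
\end{proof}

The next two lemmas follow the classical proof of the Krull--Remak--Schmidt theorem. The usual chain conditions are replaced by a condition on the center.

\begin{lemma}\label{lem:fitting}
Let $X$ be finitely generated and indecomposable, and suppose that $Z(X)\cap X'$ has finite index in $Z(X)$. Let $f$ and $g$ be endomorphisms of $X$ whose images commute elementwise, with $x=f(x)g(x)$ for all $x$. Then $f$ or $g$ is an automorphism.
\end{lemma}

\begin{proof}
Since $X=f(X)g(X)$ and the two images commute, $f$ and $g$ commute with inner automorphisms, and $f(X)\cap g(X)$ is central. From
\[ f^2(x)\,fg(x)=f(x)=f^2(x)\,gf(x) \]
we get $fg=gf$. Call this endomorphism $c$. Its image is central and finitely generated, and it kills $X'$. So $f$ and $g$ are idempotent on $X'$, and $f(x)\equiv f^k(x)$ modulo $c(X)$ for all $x\in X$ and $k\ge1$. Also $T=c^2(X)\le c(Z(X))$ is finite.

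We show that the kernels and the images of the $f^k$ stabilize. The subgroups $f(\ker f^k)$ form an ascending chain in the finitely generated abelian group $c(X)$. This chain stabilizes, and so the kernels do too.

For the images, put $Y_k=f^k(X)$ and let $k\ge2$. Then $Y_2=Y_k\,(Y_2\cap Z(X))$. If $y\in Y_2\cap X'$, then
\[ y=f(y)g(y)=f^k(y)g^2(y)\in Y_kT. \]
Hence $|Y_2:Y_k|\le|T|\cdot|Z(X):Z(X)\cap X'|$ for all $k\geq 2$, and the images stabilize.

Thus, for large $k$, the normal subgroups $\ker f^k$ and $f^k(X)$ intersect trivially and generate $X$. As $X$ is indecomposable, either $f$ is an automorphism or $f^k$ is trivial. The same holds for $g$. Suppose that $f^k$ and $g^k$ are both trivial. By idempotence $f$ and $g$ are trivial on $X'$, so $X$ is abelian. Then $1=(f+g)^{2k}=0$ in its endomorphism ring, contradicting $X\neq1$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $X$ be as in Lemma \ref{lem:fitting}. If $X\times A\cong X\times B$, then $A\cong B$.
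\end{lemma}

\begin{proof}
Write $K=X\times A=Y\times B$ with $Y\cong X$, and let $\pi_X$, $\pi_Y$, and $\pi_B$ be the projections. By Lemma \ref{lem:fitting}, there is $W\in\{Y,B\}$ such that $\pi_X\pi_W$ restricts to an automorphism of $X$. The subgroup $X_1=\pi_W(X)$ is normal in $K$, and $\pi_X$ maps it isomorphically onto $X$. So $K=X_1\times A$ and $W=X_1\times(W\cap A)$.

If $W=Y$, then $X_1=Y$ because $Y$ is indecomposable, and $A\cong K/Y\cong B$. If $W=B$, then
\[ A\cong K/X_1\cong Y\times(B\cap A)\cong X_1\times(B\cap A)=B.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factors}]
By Lemma \ref{lem:finite}, $H$ is a finite product of indecomposable groups. Let $X$ be one of them. It is finitely generated, being a quotient of $G\times H$. Applying Lemma \ref{lem:center} to $G\times H$ and projecting to $X$, we see that the image of $Z(X)$ in $X/X'$ is torsion, and hence finite. So Lemma \ref{lem:cancel} applies to $X$.

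Let $k$ be the quantifier rank of an axiom for $G\times H$. If $G_1\equiv_kG$ is finitely generated, then $G_1\times H$ satisfies this axiom, and so $G_1\times H\cong G\times H$. Cancelling the indecomposable factors of $H$ one at a time gives $G_1\cong G$. Thus a sentence defining the $\equiv_k$-class of $G$ is an axiom for $G$. The argument for $H$ is symmetric.
\end{proof}

\section{A product which is not QFA}\label{sec:example}

We now prove Theorem \ref{thm:main}. In Section \ref{sec:amalgam} we define a group $\Gamma$, and in Section \ref{sec:extensions} we show that it has many $n$-split central extensions. In Section \ref{sec:qfa} we enlarge $\Gamma$ to a QFA group, and in Section \ref{sec:proof} we put these together.

\subsection{An amalgam of free groups}\label{sec:amalgam}

Let $F$ be the free group on $a$ and $b$. An \emph{$a$-syllable} of $x\in F$ is a maximal power of $a$ in the reduced word for $x$, and $b$-syllables are defined similarly. Partition the positive integers into consecutive intervals $J_1,J_2,\ldots$ with $|J_i|=i$. If $J_i=\{j_1<\cdots<j_i\}$, put
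\[ u_i=b^i\,a^{j_1}\,b^i\,a^{j_2}\,b^i\cdots a^{j_i}\,b^i, \]
and let $S=\langle u_1,u_2,\ldots\rangle$.

In a reduced word in the $u_i^{\pm1}$, the powers of $b$ at each junction combine to $b^{\pm(i+l)}$, or to $b^{\pm(i-l)}$ with $i\neq l$. So all of the $a$-syllables survive unchanged, and $S$ is free on the $u_i$. An element of $S$ with $r$ $a$-syllables is a product of at most $r$ of the elements $u_1^{\pm1},\ldots,u_r^{\pm1}$. Hence membership in $S$ is decidable.

\begin{lemma}\label{lem:malnormal}
If $x\in F\setminus S$, then $xSx^{-1}\cap S=1$ and $SxS\neq Sx^{-1}S$.
\end{lemma}

\begin{proof}
Let $F$ act on its Cayley tree. A non-trivial $s\in S$ is conjugate in $S$ to a cyclically reduced word in the $u_i^{\pm1}$. So, by the remarks above, each maximal segment of $a$-edges on the axis of $s$ is an $S$-translate of a maximal segment of $a$-edges on one of the paths $[1,u_i]$. The latter segments have pairwise distinct lengths.

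Suppose that $xsx^{-1}\in S$ with $1\neq s\in S$. Let $L$ be a maximal $a$-segment on the axis of $s$. Then $xL$ is a maximal $a$-segment of the same length on the axis of $xsx^{-1}$, so $xL=tL$ for some $t\in S$. Only the identity stabilizes a finite segment, so $x=t\in S$, a contradiction.

Now suppose that $x^{-1}=sxs'$ with $s,s'\in S$. Then $(xs')^2=s^{-1}s'$ is a non-trivial element of $S$ which commutes with $xs'\notin S$. This contradicts the first part.
\end{proof}

Let $F^\dagger$ be a second copy of $F$, with elements $x^\dagger$, and let
\[ \Gamma=\langle F,F^\dagger\mid s=s^\dagger\text{ for }s\in S\rangle. \]
We recall the normal form theorem for amalgams \cite[\S IV.2]{LS}. Each element of $\Gamma\setminus S$ has a \emph{reduced expression} $x_1\cdots x_r$, in which the $x_i$ lie outside $S$ and come alternately from the two factors. Any other reduced expression for the same element has the same length $r$, and has terms $s_{i-1}^{-1}x_is_i$ with $s_i\in S$ and $s_0=s_r=1$. Elements of $S$ have length $0$, and no reduced expression represents one of them.

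The group $\Gamma$ is generated by four elements. It has solvable word problem, because membership in $S$ is decidable.

\subsection{Central extensions of the amalgam}\label{sec:extensions}

Let $I$ be a set of positive integers. Define a homomorphism $\beta=\beta_I\colon S\to\ZZ$ by $\beta(u_i)=1$ for $i\in I$ and $\beta(u_i)=0$ for $i\notin I$. Let
\[ E_I=\langle F,F^\dagger,z\mid z\text{ is central},\ s^\dagger=sz^{\beta(s)}\text{ for }s\in S\rangle. \]
This is an amalgam of $F\times\ZZ$ and $F^\dagger\times\ZZ$ over $S\times\ZZ$. So it is a central extension of $\Gamma$ with kernel $\langle z\rangle\cong\ZZ$.

If $\beta$ extended to a homomorphism on $F$, this extension would split. We will instead extend $\beta$ by counting syllables. This gives a function which is additive on any given small set of pairs, because $u_i$ can be recognized by any one of its $i$ different $a$-syllables. Such counting functions go back to Rhemtulla \cite{Rh}, and the ones we use are Rolli's quasimorphisms \cite{Rolli}.

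\begin{proposition}\label{prop:nsplit}
If every element of $I$ is greater than $21n^2$, then $E_I\to\Gamma$ is $n$-split.
\end{proposition}

\begin{proof}
Call a function $q\colon F\to\ZZ$ \emph{admissible} if
\[ q(x^{-1})=-q(x)\qquad\text{and}\qquad q(sxs')=\beta(s)+q(x)+\beta(s') \]
for all $x\in F$ and $s,s'\in S$. Note that $q$ then extends $\beta$.

Given an admissible $q$, we lift the two factors of $\Gamma$ to $E_I$ by $\sigma_q(x)=xz^{q(x)}$ and $\sigma_q(x^\dagger)=x^\dagger$. These lifts agree on $S$. For $x$ in either factor and $s,s'\in S$, we have
\[ \sigma_q(x^{-1})=\sigma_q(x)^{-1}\qquad\text{and}\qquad\sigma_q(sxs')=\sigma_q(s)\sigma_q(x)\sigma_q(s'). \]
So, by the normal form theorem, the rule $\sigma_q(x_1\cdots x_r)=\sigma_q(x_1)\cdots\sigma_q(x_r)$ on reduced expressions gives a well-defined lift $\sigma_q\colon\Gamma\to E_I$.

\begin{claim}\label{claim:triangle}
For all $g,h\in\Gamma$ there is a pair $(x,y)\in F^2$ such that, for every admissible $q$ with $q(xy)=q(x)+q(y)$, we have $\sigma_q(g)\sigma_q(h)=\sigma_q(gh)$.
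\end{claim}

\begin{proof}
We use induction on the sum of the lengths of $g$ and $h$. If one of them lies in $S$, or if $g$ ends and $h$ begins in different factors, then the conclusion holds for every admissible $q$.

Otherwise we have reduced expressions $g=g'x$ and $h=yh'$, with $x$ and $y$ in the same factor. If $xy\notin S$, then $g'(xy)h'$ is reduced, and we only need $\sigma_q(x)\sigma_q(y)=\sigma_q(xy)$. This is automatic when the factor is $F^\dagger$, and when it is $F$ we take the pair $(x,y)$. If $xy=s\in S$, then $\sigma_q(y)=\sigma_q(x)^{-1}\sigma_q(s)$. So $\sigma_q(g)\sigma_q(h)=\sigma_q(g's)\sigma_q(h')$ for every admissible $q$, and the induction hypothesis applies to $g's$ and $h'$.
\end{proof}

For an odd function $\lambda\colon\ZZ\to\ZZ$, let $q_\lambda(x)$ be the sum of $\lambda(e)$ over all $a$-syllables $a^e$ of $x$. Then $q_\lambda(x^{-1})=-q_\lambda(x)$.

\begin{claim}\label{claim:defect}
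For all $x,y\in F$ there is a set $D(x,y)$ of at most three positive integers such that $q_\lambda(xy)=q_\lambda(x)+q_\lambda(y)$ whenever $\lambda$ vanishes on $D(x,y)$.
\end{claim}

\begin{proof}
In reducing $xy$, some whole syllables cancel in pairs, and then at most one pair of syllables merges. The cancelling pairs contribute nothing, since $\lambda$ is odd. If $a^e$ and $a^{e'}$ merge, take $D(x,y)=\{|e|,|e'|,|e+e'|\}$. Otherwise take $D(x,y)=\varnothing$.
\end{proof}

By Lemma \ref{lem:malnormal}, we can choose a set $R$ of representatives for the double cosets $SxS\neq S$ which is closed under inverses. By the same lemma, every $w\in F\setminus S$ is uniquely of the form $srs'$ with $r\in R$ and $s,s'\in S$.

Fix $X\subseteq\Gamma$ with $|X|\le n$. Applying Claim \ref{claim:triangle} to all $g,h\in X$ gives at most $n^2$ pairs $(x,y)$. Let $W$ be the set of all the elements $x$, $y$, and $xy$ from these pairs, so that $|W|\le3n^2$. For each $w=srs'\in W\setminus S$, add the pairs $(s,r)$ and $(sr,s')$ to our list. The list now has at most $7n^2$ pairs. Let $D$ be the union of the sets given by Claim \ref{claim:defect} for these pairs. Then $|D|\le21n^2$.

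For each $i\in I$ we have $|J_i|>|D|$, so we can choose $e_i\in J_i\setminus D$. Put $\lambda(\pm e_i)=\pm1$ for $i\in I$, and let $\lambda$ be zero elsewhere. The $a$-syllables of the $u_i$ survive in reduced products, so $q_\lambda$ agrees with $\beta$ on $S$. Define $q$ by
\[ q(s)=\beta(s),\qquad q(srs')=\beta(s)+q_\lambda(r)+\beta(s')\qquad(r\in R,\ s,s'\in S). \]
Since $R$ is closed under inverses, $q$ is admissible.

By Claim \ref{claim:defect}, $q_\lambda$ is additive on every pair in our list. Additivity on the added pairs shows that $q=q_\lambda$ on $W$. Therefore $q(xy)=q(x)+q(y)$ for each of the original pairs. By Claim \ref{claim:triangle}, $\sigma_q(g)\sigma_q(h)=\sigma_q(gh)$ for all $g,h\in X$.
\end{proof}

\subsection{A QFA group which retracts onto the amalgam}\label{sec:qfa}

Two structures are \emph{bi-interpretable} if each is interpreted in the other and, in each of them, the resulting isomorphism with the twice-interpreted copy of itself is definable. We allow parameters throughout. By \emph{arithmetic} we mean $(\NN,+,\times)$ or, equivalently, the ring $\ZZ$.

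\begin{theorem}[Kh\'elif \cite{Khelif}; see also \cite{Nies07}]\label{thm:khelif}
A finitely generated group which is bi-interpretable with arithmetic is QFA.
\end{theorem}

Let $\Omega$ be the underlying set of $\Gamma$, with $\Gamma$ acting by left multiplication. Let $\FSym(\Omega)$ be the group of permutations of $\Omega$ with finite support. Our group is the permutation group
\[ G=\FSym(\Omega)\rtimes\Gamma. \]
It is generated by the four generators $\gamma$ of $\Gamma$ together with the transpositions $(1\ \gamma)$. Indeed, the $\Gamma$-conjugates of these transpositions are the edges of a connected graph on $\Omega$, and so they generate $\FSym(\Omega)$. The group $G$ is centerless, since it contains all transpositions. It has solvable word problem, since $\Gamma$ does.

To recover arithmetic from $G$ we code points by transpositions. This is a standard method, and Morozov and Nies \cite{MN} used permutation groups in a similar way.

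\begin{lemma}\label{lem:arithmetic}
$G$ is bi-interpretable with arithmetic, and hence is QFA.
\end{lemma}

\begin{proof}
We interpret the following objects in $G$, one after another.

\emph{Points.} The transpositions form one conjugacy class, and so are definable. Two non-commuting transpositions $\tau_1$ and $\tau_2$ move exactly one common point. A transposition $\tau$ moves this point if and only if either $\tau\in\{\tau_1,\tau_2\}$, or $\tau$ commutes with neither and $\tau\neq\tau_1\tau_2\tau_1$. Two such pairs give the same point if and only if the same transpositions pass this test. This interprets $\Omega$ in $G$, and the action of $G$ on $\Omega$ is given by conjugation.

\emph{Finite sets.} An element outside $\FSym(\Omega)$ moves all but finitely many points. So $g\in\FSym(\Omega)$ if and only if $\supp(g)$ is disjoint from one of its $G$-translates, and $\FSym(\Omega)$ is definable. The finite subsets of $\Omega$ are exactly the intersections of two finite supports. Hence we can quantify over them.

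\emph{Finite functions.} Two points lie on the same cycle of $g\in\FSym(\Omega)$ if and only if they belong to the same finite $g$-invariant sets. So for finite sets $D,D'$ and $g,h\in\FSym(\Omega)$, the relation
\[ \{(x,y)\in D\times D' : x\text{ and }h(y)\text{ lie on the same cycle of }g\} \]
is uniformly definable. The graph of any function $p$ from a finite set $D\subseteq\Omega$ to $\Omega$ has this form. Indeed, take $D'=p(D)$, let the cycles of $g$ on $D$ be the fibers of $p$, and let $h$ send each $y\in D'$ into its fiber. So we can quantify over finite partial functions on $\Omega$.

\emph{Arithmetic.} Let $N=\{a^k:k\ge0\}\subseteq\Omega$. A point lies in $N$ if and only if it lies in a finite set $D$ such that $a^{-1}y\in D$ for all $y\in D\setminus\{1\}$. Thus $N$ is definable, with its successor function $x\mapsto ax$. Quantifying over finite functions, we define addition and multiplication on $N$ by recursion. We identify $N$ with $\NN$.

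\emph{Words.} Fix a finite generating set $t_1,\ldots,t_d$ of $G$ which is closed under inverses, and a computable numbering of the words in these generators. The length of a word and its $j$th letter are arithmetically definable from its number. An element $g\in G$ is the value of the word $t_{i_k}\cdots t_{i_1}$ if and only if, for every $x\in\Omega$, there is a function $p\colon\{0,\ldots,k\}\to\Omega$ with
\[ p(0)=x,\qquad p(j)=t_{i_j}\,p(j-1)\ \text{ for }1\le j\le k,\qquad p(k)=gx. \]
So the surjection $\nu\colon N\to G$ which takes the number of a word to its value is definable in $G$.

Since the word problem is solvable, the same numbering interprets $G$ in arithmetic. The isomorphism between $G$ and its twice-interpreted copy is induced by $\nu$, and so is definable. The twice-interpreted copy of $\NN$ has an arithmetically definable zero and successor. So the isomorphism sending $k$ to the $k$th successor of zero is arithmetically definable, by recursion. This is a bi-interpretation, and Theorem \ref{thm:khelif} applies.
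\end{proof}

\subsection{The product}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the group just constructed. Let $H$ be finitely generated, let $1\neq c\in Z(H)$, and put $P=G\times H$ and $C=\langle c\rangle$. Let $\rho\colon P/C\to G\to\Gamma$ be the composite of the two projections.

For each set $I$ of positive integers, choose a set-theoretic section $\sigma_I\colon\Gamma\to E_I$ with $\sigma_I(1)=1$. Define $e_I\colon\Gamma\times\Gamma\to\ZZ$ by $\sigma_I(g)\sigma_I(h)=\sigma_I(gh)z^{e_I(g,h)}$. Then
\[ f_I(x,y)=c^{\,e_I(\rho x,\rho y)} \]
is a $C$-valued cocycle on $P/C$. Let $P_I=P_{f_I}$ be the twisted group. It is finitely generated, because $C$ and $P/C$ are.

Let $\varphi$ be a sentence true in $P$, and let $n$ be given by Lemma \ref{lem:twist} for $\varphi$. Suppose that every element of $I$ is greater than $21n^2$. Then $e_I$ is $n$-split by Proposition \ref{prop:nsplit}. Hence so is $f_I$, and $P_I\models\varphi$.

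It remains to count isomorphism types. The map $\sigma_I(g)z^k\mapsto(g,c^k)$ is a homomorphism $E_I\to P_I$. Let $x,y,x',y'$ be the images of $a,b,a^\dagger,b^\dagger$. In $P_I$ we have $u_i(x',y')=u_i(x,y)\,c^{\beta_I(u_i)}$, and so
\[ I=\{i: u_i(x',y')\neq u_i(x,y)\text{ in }P_I\}. \]
A countable group has only countably many $4$-tuples, so it is isomorphic to $P_I$ for only countably many $I$. There are $2^{\aleph_0}$ sets of integers greater than $21n^2$, and they therefore give $2^{\aleph_0}$ pairwise non-isomorphic finitely generated models of $\varphi$.

For the last statement, $\mathrm{UT}_3(\ZZ)$ is QFA \cite{Nies03} and has infinite cyclic center.
\end{proof}

\section{Subgroups and extensions of finite index}\label{sec:index}

Theorem \ref{thm:main} applies when $H$ is finite, and this shows that being QFA is not preserved in either direction by finite index inclusions.

\begin{theorem}
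There is a QFA group with a subgroup of index two which is not QFA. There is also a group which is first-order rigid and has a QFA subgroup of index two, but is not itself QFA.
\end{theorem}

\begin{proof}
Let $G$ be as in Theorem \ref{thm:main}. Both $G$ and the symmetric group $S_3$ are centerless and QFA, so $G\times S_3$ is QFA by Corollary \ref{cor:positive}(3). Its subgroup $G\times\ZZ/3$ has index two, and is not QFA by Theorem \ref{thm:main}.

By the same theorem $G\times\ZZ/2$ is not QFA, although it contains $G$ with index two. Let $K\equiv G\times\ZZ/2$ be finitely generated. Then $Z(K)$ has order two, and $K/Z(K)$ satisfies an axiom for $G$, so $K/Z(K)\cong G$. The extension $K\to K/Z(K)$ is $n$-split for every $n$, since each of these is a first-order condition. So every finite subsystem of \eqref{eq:split} is solvable. By compactness of $(\ZZ/2)^G$ the whole system is solvable, and $K\cong G\times\ZZ/2$.
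\end{proof}

\begin{thebibliography}{KMO26}

\bibitem[ALM19]{ALM}
N.~Avni, A.~Lubotzky, and C.~Meiri, \emph{First order rigidity of non-uniform higher rank arithmetic groups}, Invent. Math. \textbf{217} (2019).

\bibitem[AM23]{AM}
N.~Avni and C.~Meiri, \emph{On the model theory of higher rank arithmetic groups}, Duke Math. J. \textbf{172} (2023); arXiv:2008.01793.

\bibitem[EF72]{EF}
P.~C. Eklof and E.~R. Fisher, \emph{The elementary theory of abelian groups}, Ann. Math. Logic \textbf{4} (1972).

\bibitem[Hod93]{Hodges}
W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[Kh\'e07]{Khelif}
A.~Kh\'elif, \emph{Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007).

\bibitem[KMO26]{KMO}
O.~Kharlampovich, A.~Miasnikov, and D.~Osin, \emph{On the first-order genus of wreath products and their central extensions}, arXiv:2603.15864.

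\bibitem[Las13]{Las13}
C.~Lasserre, \emph{Polycyclic-by-finite groups and first-order sentences}, J. Algebra \textbf{396} (2013).

\bibitem[Las15]{Las15}
C.~Lasserre, \emph{On the direct products of quasi-finitely axiomatizable groups}, J. Group Theory \textbf{18} (2015).

\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[MN05]{MN}
A.~Morozov and A.~Nies, \emph{Finitely generated groups and first-order logic}, J. London Math. Soc. (2) \textbf{71} (2005).

\bibitem[Nie03]{Nies03}
A.~Nies, \emph{Separating classes of groups by first-order sentences}, Internat. J. Algebra Comput. \textbf{13} (2003).

\bibitem[Nie07]{Nies07}
A.~Nies, \emph{Describing groups}, Bull. Symbolic Logic \textbf{13} (2007), 305--339.

\bibitem[Oge06]{Oger}
F.~Oger, \emph{Quasi-finitely axiomatizable groups and groups which are prime models}, J. Group Theory \textbf{9} (2006).

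\bibitem[OH08]{OH}
A.~Ould Houcine, \emph{On finitely generated models of theories with at most countably many nonisomorphic finitely generated models}, arXiv:0804.2908.

\bibitem[OS06]{OS}
F.~Oger and G.~Sabbagh, \emph{Quasi-finitely axiomatizable nilpotent groups}, J. Group Theory \textbf{9} (2006).

\bibitem[Rhe68]{Rh}
A.~H. Rhemtulla, \emph{A problem of bounded expressibility in free products}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[Rol09]{Rolli}
P.~Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\end{thebibliography}

\end{document}
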